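\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}_\varepsilon}
\newcommand{\n}{\mathbf{n}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\tl}{\mathfrak{t}}
\newcommand{\ee}{\mathfrak{e}_\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title{The optimal time scale of slow motion\\ for the nonlocal Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

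\begin{abstract}
We determine how long solutions of the nonlocal Allen--Cahn equation stay near a volume--constrained local perimeter minimizer in a bounded domain $\Omega\subset\R^n$, $2\le n\le7$. The initial data and their energies are assumed to converge, at no prescribed rate. If $\partial\Omega$ is analytic, the interface does not move for times $o(\e^{-3})$, and for all but countably many masses it does not move for times $o(\e^{-4})$. The scale $\e^{-4}$ is attained in curved tubes. For $C^\infty$ domains these statements are false, and the optimal scale depends on the initial energy. The main tool is a \L ojasiewicz inequality for the diffuse energy with constants independent of $\e$.
\end{abstract}

\section{Introduction}

This paper concerns the nonlocal Allen--Cahn equation of Rubinstein and Sternberg \cite{RS},
\begin{equation}\label{AC}
\begin{cases}
\partial_tu_\e=\e^2\Delta u_\e-W'(u_\e)+\e\lambda_\e&\text{in }\Omega\times(0,\infty),\\
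\partial_\nu u_\e=0&\text{on }\partial\Omega\times(0,\infty),\\
u_\e=u_{0,\e}&\text{on }\Omega\times\{0\},
\end{cases}
\qquad \lambda_\e=\frac1{\e|\Omega|}\int_\Omega W'(u_\e).
\end{equation}
The domain $\Omega\subset\R^n$ is smooth and bounded, $2\le n\le7$, and $W$ has wells at $\pm1$ (see Section 2). The flow preserves the mass $m=\int_\Omega u_\e$ and decreases
\[
G_\e[u]:=\int_\Omega\frac\e2|\nabla u|^2+\frac1\e W(u).
\]
At fixed mass, $G_\e$ $\Gamma$--converges to the functional that assigns to $u_E:=1-2\chi_E$ the value $\sigma P(E;\Omega)$, where $\sigma:=\int_{-1}^1\sqrt{2W}$ \cite{Mo2,St}.

Let $E_0$ be a \emph{local minimizer}: $0<|E_0|<|\Omega|$, and $P_0:=P(E_0;\Omega)\le P(F;\Omega)$ whenever $|F|=|E_0|$ and $|F\Delta E_0|$ is small. Let $m=\int_\Omega u_{E_0}$. Data $u_{0,\e}\in H^1\cap L^\infty$ of mass $m$ form a \emph{recovery family} if
\[
u_{0,\e}\to u_{E_0}\ \text{ in }L^1(\Omega),\qquad G_\e[u_{0,\e}]\to\sigma P_0 .
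\]
We ask for which $T_\e$ it follows that
\begin{equation}\label{slow}
\sup_{0\le t\le T_\e}\|u_\e(t)-u_{E_0}\|_{L^2}\to0\quad\text{as }\e\to0^+.
\end{equation}

In one dimension, layers move exponentially slowly, as shown by Carr and Pego \cite{CP} and Fusco and Hale \cite{FH}. Bronsard and Kohn \cite{BK} obtained slow motion from energy bounds. In higher dimensions, exponentially slow solutions with spherical interfaces were constructed in \cite{ABF,AF}. Ei and Yanagida \cite{EY} found a faster drift for the local equation in planar strips.

General minimizers were first treated by Murray and Rinaldi \cite[Theorems 1.2 and 1.8]{MR}, using the energy expansion of \cite{LM1}. They prove slow motion for $T_\e=M\e^{-1}$, and remark that their proof reaches $o(\e^{-2})$. They need two further hypotheses. The first is
\begin{equation}\label{rate}
G_\e[u_{0,\e}]\le\sigma P_0+C\e .
\end{equation}
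The second is a Taylor formula for the isoperimetric function, or for its localization near $E_0$. It gives $\varsigma\in(0,1]$ and constants $l,K$ such that
\begin{equation}\label{taylor}
P(F;\Omega)\ge P_0+l\,(|F|-|E_0|)-K\big||F|-|E_0|\big|^{1+\varsigma}\quad\text{whenever $|F\Delta E_0|$ is small.}
\end{equation}
Leoni and Murray \cite{LM2} removed the second hypothesis, again with $T_\e=M\e^{-1}$. These appear to be the best published results for general minimizers. Curvature flow acts on the scale $\e^{-2}$, so they give no information on that scale, as pointed out in \cite{BMR}.

Our main result needs no rate in the energy, and goes up to two powers of $\e$ past that scale.

\begin{theorem}\label{main}
Let $\partial\Omega$ be real analytic. There is a countable set $\mathcal S$, depending only on $\Omega$, such that for every local minimizer $E_0$ and every recovery family, \eqref{slow} holds in each of the following cases:
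\begin{itemize}
\item[(i)] $T_\e=o(\e^{-4})$ and $m\notin\mathcal S$;
\item[(ii)] $T_\e=o(\e^{-3})$;
\item[(iii)] $T_\e=o(\e^{-3-\varsigma})$ and \eqref{taylor} holds.
\end{itemize}
\end{theorem}

The scale in (i), and in (iii) with $\varsigma=1$, is optimal even for global minimizers.

\begin{theorem}\label{tube}
For each $2\le n\le 7$ there are an analytic domain and an open interval of masses, on which its isoperimetric function is constant, with the following property. For each of these masses there is a global minimizer $E_0$ such that, for every small $\delta>0$ and every recovery family, the first time $T^*_\e$ at which $\|u_\e-u_{E_0}\|_{L^1}=\delta$ satisfies
\[
C^{-1}\e^{-4}\le T_\e^*\le C\e^{-4}\qquad\text{for some $C>0$ and all small }\e .
\]
\end{theorem}

One would like to prove Theorem \ref{main} for all smooth domains. This is impossible. Under \eqref{rate} and \eqref{taylor} alone the optimal scale is $\e^{-3}$, and without \eqref{rate} it is $\e^{-2}$.

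\begin{theorem}\label{smooth}
(i) Let $\partial\Omega$ be of class $C^\infty$, let $E_0$ be a local minimizer and let $\e\le\eta_\e\to0$. For recovery families with $G_\e[u_{0,\e}]\le\sigma P_0+C\eta_\e$, \eqref{slow} holds if $T_\e=o(\e^{-2}\eta_\e^{-1})$.

(ii) There are a $C^\infty$ domain in $\R^3$ and a local minimizer satisfying \eqref{taylor} with $\varsigma=1$ for which \eqref{slow} fails with $T_\e=C\e^{-3}$, for some $C$ and some recovery family obeying \eqref{rate}. For the same minimizer, whenever $\e^2T_\e\to\infty$, \eqref{slow} fails for some recovery family.
\end{theorem}

Part (i) can also be deduced from the energy bound of \cite{LM2} and \eqref{flow} below. Theorem \ref{main} requires more, because the excess energy must be shown to dissipate without displacing the interface. For $u\in C^2(\overline\Omega)$ with $\partial_\nu u=0$, set
\[
\mu:=-\e\Delta u+\frac{W'(u)}\e,\qquad\lambda:=\frac1{|\Omega|}\int_\Omega\mu,\qquad D=D_\e[u]:=\frac1\e\int_\Omega(\mu-\lambda)^2 .
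\]
Let $\N(\delta)$ be the set of such $u$ with mass $m$, $\|u-u_{E_0}\|_{L^1}\le\delta$ and $G_\e[u]\le\sigma P_0+\delta$.

\begin{theorem}\label{loj}
In the setting of Theorem \ref{main}, put $\varsigma=1$ in case (i) and $\varsigma=0$ in case (ii). There are $\theta\in[\frac12,1)$, $C,\delta_0>0$ and numbers $\ee=\sigma P_0+O(\e)$ such that
\[
\big|G_\e[u]-\ee\big|\le C\big(D_\e[u]^{1/(2\theta)}+\e^{1+\varsigma}\big)\qquad\text{for all }\e<\delta_0,\ u\in\N(\delta_0).
\]
\end{theorem}

The proof draws on several earlier ideas. We compare $u$ with a surface through the relative energy of Fischer, Laux and Simon \cite{FLS}, and bound this energy by a Caccioppoli inequality in the spirit of Allard \cite{Al}. For sharp interfaces near a sphere, an estimate of this kind is due to Figalli and Zhang \cite{FZ}. We need a quantitative form of Modica's gradient bound \cite{Mo1} up to the boundary; a qualitative form is in \cite{Ch} and a quantitative interior form in \cite{Wi}. The reduction to finitely many variables follows Simon \cite{Si} and White \cite{Wh}. Analyticity plays a similar role for isoperimetric problems in \cite{CES,GNP}. The geometry in Theorem \ref{tube} is suggested by \cite{EY}.

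\begin{remark}
The restriction $n\le7$ serves only to make $E_0$ regular. We do not treat singular minimizers or the Cahn--Hilliard equation. We also do not claim that (ii), or (iii) with $\varsigma<1$, is optimal in Theorem \ref{main}.
\end{remark}

Section 2 contains the assumptions and the finite--dimensional part of the argument. In Section 3 we prove Theorems \ref{loj}, \ref{main} and \ref{smooth}(i). The two examples are in Section 4.

\section{Assumptions and Preliminaries}

The set $\Omega$ is open, bounded and connected, with $C^\infty$ boundary and outer normal $\nu$. We write $A_\Omega(X,Y):=\nabla_X\nu\cdot Y$, and $d_\Omega$ is the signed distance to $\partial\Omega$, positive inside. Integrals without a domain are over $\Omega$.

The potential $W\in C^2(\R;[0,\infty))$ vanishes exactly at $\pm1$, its derivative has exactly one further zero $s_0$, and
\[
W''(\pm1)>0>W''(s_0),\qquad\liminf_{|s|\to\infty}W''(s)>0 .
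\]
For uniformly bounded data the last condition can be replaced by $|W'(s)|\to\infty$, as in \cite{MR}. Indeed, the solutions are then uniformly bounded \cite[Section 2.2]{MR}, so $W$ may be changed for large $|s|$.

\subsection{Transition Profiles and the Gradient Flow}

For small $\tau$, the function $W_\tau(s):=W(s)-\tau s$ has local minima at $a_\tau=-1+O(\tau)$ and $b_\tau=1+O(\tau)$. They are joined by an increasing travelling wave \cite{FM},
\[
q_\tau''+c_\tau q_\tau'=W_\tau'(q_\tau),\qquad q_\tau(0)=0 .
\]
By the implicit function theorem, $(c_\tau,q_\tau)\in\R\times C^2_b(\R)$ is a $C^1$ function of $\tau$. Define $w=w_\tau$ by $w(q_\tau)=q_\tau'$, and put $w=w'=0$ outside $(a_\tau,b_\tau)$. Let $\Phi_\tau(s):=\int_{-\infty}^sw$ and $\sigma_\tau:=\Phi_\tau(b_\tau)=\int_\R q_\tau'^2$. On $[a_\tau,b_\tau]$,
\begin{equation}\label{wave}
W_\tau'=ww'+c_\tau w,\qquad W_\tau-W_\tau(a_\tau)=\tfrac12w^2+c_\tau\Phi_\tau .
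\end{equation}
Thus $\sigma_\tau$ is Lipschitz in $\tau$, $\sigma_0=\sigma$, $c_0=0$ and $\frac{dc_\tau}{d\tau}(0)=-2/\sigma$.

The wells are hyperbolic saddles of the wave equation. Hence $w_\tau'(s)\to w_0'(\bar s)$ as $\tau\to0$ and $(a_\tau,b_\tau)\ni s\to\bar s$, where $w_0=\sqrt{2W}\in C^1([-1,1])$. So, uniformly in small $\tau$, $w$ is Lipschitz and $\Phi_\tau(\sigma_\tau-\Phi_\tau)\le Cw^2$. Moreover there are $c>0$ and $s_*\in(0,1)$ such that on $(a_\tau,b_\tau)$
\begin{equation}\label{wprop}
w\ge c\ \text{ if }|s|\le s_*,\qquad-\operatorname{sign}(s)\,w'\ge c\ \text{ if }|s|\ge s_*,\qquad w-2(s-s_0)w'\ge c .
\end{equation}

Solutions of \eqref{AC} are continuous in $H^1$, and lie in $C^2(\overline\Omega)$ for $t>0$. In the slow time $\hat t:=\e^2t$ the equation reads $\partial_{\hat t}u=-(\mu-\lambda)/\e$. Solutions with bounded energy therefore satisfy
\begin{equation}\label{flow}
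\frac d{d\hat t}G_\e[u]=-D,\qquad\|u(\hat t_2)-u(\hat t_1)\|_{L^1}\le C\int_{\hat t_1}^{\hat t_2}\sqrt D\,d\hat t+C\sqrt\e .
\end{equation}
The inequality follows from $\int|\partial_{\hat t}\Phi_0(u)|\le\sqrt{2G_\e[u]D}$ and $|s+1-2\Phi_0(s)/\sigma|\le C\sqrt{W(s)}$. Since also $\|u-u_{E_0}\|_{L^2}^2\le C\|u-u_{E_0}\|_{L^1}+C\e$, it is enough to prove \eqref{slow} in $L^1$.

\subsection{The Reduced Perimeter}

We call $E\subset\Omega$ \emph{regular} if $\Sigma:=\overline{\partial E\cap\Omega}$ is a smooth compact hypersurface, with boundary $\Sigma\cap\partial\Omega$, that meets $\partial\Omega$ orthogonally. Let $\n$ be its normal pointing out of $E$, $A$ its second fundamental form and $H$ the sum of its principal curvatures. Convergence of regular sets means $L^1$ convergence together with $C^{10}$ convergence of the hypersurfaces. For $n\le7$, a local minimizer $E_0$ is regular and its interface $\Sigma_0$ has constant mean curvature $\kappa_0$ (\cite{GMT,Gr}; see \cite[Lemma 4.1]{MR}).

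Polynomials $\psi_1=1,\psi_2,\dots,\psi_N$ are \emph{adapted} to $E_0$ if they are linearly independent on $\Sigma_0$ and
\[
\int_{\Sigma_0}|\nabla\phi|^2-|A|^2\phi^2-\int_{\partial\Sigma_0}A_\Omega(\n,\n)\phi^2>0
\]
for all nonzero $\phi\in H^1(\Sigma_0)$ that are $L^2$--orthogonal to them. Such polynomials exist by the theorems of Rellich and Weierstrass, and they remain adapted to nearby regular sets. Put
\[
L\phi:=-\Delta_\Sigma\phi-|A|^2\phi,\qquad R\phi:=\partial_\nu\phi-A_\Omega(\n,\n)\phi\quad\text{on }\partial\Sigma .
\]
The map
\begin{equation}\label{border}
(\phi,\beta)\mapsto\Big(L\phi-\sum_j\beta_j\psi_j,\ R\phi,\ \Big(\int_\Sigma\phi\psi_j\Big)_{j\le N}\Big)
\end{equation}
is injective and Fredholm of index zero between H\"older spaces. So it is invertible, uniformly for $E$ near $E_0$.

\begin{lemma}\label{family}
Let $E_0$ be regular with constant mean curvature $\kappa_0$, and fix adapted polynomials. For small $p\in\R^N$ there is a unique regular set $E_p$ near $E_0$ with
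\[
H\in\operatorname{span}\{\psi_j\},\qquad\int_{E_p}\psi_j-\int_{E_0}\psi_j=p_j\quad(j\le N).
\]
It depends smoothly on $p$. The function $g(p):=P(E_p;\Omega)-P_0-\kappa_0p_1$ satisfies
\begin{equation}\label{Hg}
H=\kappa_0+\sum_j\partial_jg(p)\,\psi_j\quad\text{on }\partial E_p\cap\Omega,
\end{equation}
and $g$ is analytic if $\partial\Omega$ is analytic.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff on $\Sigma_0$, equal to $1$ on $\partial\Sigma_0$ and supported near it. For $y\in\Sigma_0$ and $x=y+z\n(y)$, put
\[
\Psi(y,z):=x-\chi(y)\big(d_\Omega(x)-d_\Omega(y)-z\,\n(y)\cdot\nabla d_\Omega(y)\big)\nabla d_\Omega(x).
\]
Then $\partial_z\Psi(y,0)=\n(y)$, and $\Psi(y,z)\in\partial\Omega$ for $y\in\partial\Sigma_0$. So nearby interfaces are graphs $\Psi(y,\phi(y))$. The map sending $(\phi,\beta)$ to $H-\sum\beta_j\psi_j$, $-\n\cdot\nu$ and the $N$ moments has derivative \eqref{border} at $(0,(\kappa_0,0,\dots,0))$. If $\partial\Omega$ is analytic, then $\Psi$ and its $y$--derivatives are analytic in $z$, uniformly in $y$, and the map is analytic. Apply the inverse function theorem. The first variation formula gives $\partial_jP(E_p;\Omega)=\beta_j$, which is \eqref{Hg}.
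\end{proof}

Note that $g(0)=0$ and $\nabla g(0)=0$. Write $p=(p_1,p')$ and $\nabla'=\nabla_{p'}$. We say that $E_0$ \emph{has exponent} $\varsigma\in[0,1]$ if, for some adapted polynomials,
\begin{equation}\label{expo}
g(p)\ge-K|p_1|^{1+\varsigma}\quad\text{near }0 .
\end{equation}

We use the following facts from \cite{BM}. Each point in the closure of a semianalytic set is the endpoint of an analytic arc in the set. Minimizing a continuous subanalytic function over the fibres of an analytic function on a compact semianalytic set gives a subanalytic function. A bounded subanalytic function on a compact interval is analytic off a finite set and has one--sided Puiseux expansions.

\begin{lemma}\label{generic}
Every local minimizer has exponent $0$, and it has exponent $\varsigma$ if \eqref{taylor} holds. If $\partial\Omega$ is analytic, there is a countable set $\mathcal S$ such that every local minimizer with mass outside $\mathcal S$ has exponent $1$.
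\end{lemma}

\begin{proof}
The first claim holds because $g(0,\cdot)\ge0$. Under \eqref{taylor} we have $g\ge(l-\kappa_0)p_1-K|p_1|^{1+\varsigma}$, and $\nabla g(0)=0$ forces $l=\kappa_0$.

The space of regular sets is second countable. Hence countably many families $\{E_p\}$ contain all local minimizers, and we may assume that the polynomials of each family are adapted to all its members. For each family and each closed rational box $I\times B'$ in its parameter domain, the function $g_*(t):=\min_{B'}g(t,\cdot)$ is analytic off a finite subset of $I$. Let $\mathcal S$ consist of the masses corresponding to these points.

If $E_{\bar p}$ is a local minimizer, some such box contains $\bar p$ in its interior and has $g(\bar p)=g_*(\bar p_1)$. If the mass is not in $\mathcal S$, then near $\bar p$
\[
g(p)\ge g_*(p_1)\ge g(\bar p)+g_*'(\bar p_1)(p_1-\bar p_1)-K(p_1-\bar p_1)^2 .
\]
By uniqueness, the family attached to $E_{\bar p}$ is $p\mapsto E_{\bar p+p}$. As in the first paragraph, it satisfies \eqref{expo} with $\varsigma=1$.
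\end{proof}

\begin{lemma}\label{finite}
If \eqref{expo} holds, then near $0$
\begin{equation}\label{d1g}
|\partial_1g|\le C\big(|g|+|p_1|^{1+\varsigma}\big)^{\varsigma/(1+\varsigma)} .
\end{equation}
If $g$ is also analytic, there is $\theta\in[\frac12,1)$ such that $|g|\le C(|\nabla'g|^{1/\theta}+|p_1|^{1+\varsigma})$ near $0$.
\end{lemma}

\begin{proof}
For small $t>(|g(p)|+|p_1|^{1+\varsigma})^{1/(1+\varsigma)}$ we have
\[
-K(2t)^{1+\varsigma}\le g(p_1\pm t,p')\le t^{1+\varsigma}\pm t\,\partial_1g(p)+Ct^2 .
\]
This gives \eqref{d1g}.

Let $g$ be analytic. By the Puiseux expansions of $\min_{p'}g(p_1,p')$, we may increase $\varsigma$ so that it is rational. For $K_1\ge1$, let $U$ be the part of a small closed ball where $g>0$ and $g\ge K_1|p_1|^{1+\varsigma}$. We claim that if $K_1$ is large, then $|\nabla'g|/g\to\infty$ as $g\to0$ in $U$.

Otherwise there is an analytic arc $p(s)$ with $g(p(0))=0$ which lies in $U\cap\{|\nabla'g|\le Mg\}$ for $s>0$ and some $M$. Let $i$ and $j$ be the orders of vanishing of $g$ and $p_1$ on it, so that $i\le(1+\varsigma)j$. By \eqref{d1g},
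\[
(i+o(1))\,g=s\frac{dg}{ds}\le o(g)+Cj\,|p_1|\,g^{\varsigma/(1+\varsigma)},
\]
where $C$ does not depend on $K_1$ or on the arc, and the last term is absent if $p_1\equiv0$. If $i<(1+\varsigma)j$, the right side is $o(g)$, which is impossible. If $i=(1+\varsigma)j$, we get $1+\varsigma\le CK_1^{-1/(1+\varsigma)}$, which is false for large $K_1$. This proves the claim.

The subanalytic function $\varphi(t):=\min(\{1\}\cup\{|\nabla'g(p)|:p\in U,\ g(p)=t\})$ thus satisfies $\varphi(t)/t\to\infty$ as $t\to0^+$. Hence $\varphi(t)\ge ct^\theta$ for some $\theta\in[\frac12,1)$. Outside $U$ we have $|g|\le C|p_1|^{1+\varsigma}$.
\end{proof}

\subsection{Vector Fields that Expand a Small Set}

Fields like $\nabla\phi$ below go back to the work of Alberti, Cs\"ornyei and Preiss \cite{ACP} on null sets. We recall the construction from the later literature on that subject and claim no novelty for it.

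\begin{lemma}\label{ACP}
For every bounded open $U\subset\R^k$ there is $\phi\in C^{1,1}(\R^k)$ with
\[
0\le\nabla^2\phi\le I,\qquad\Delta\phi\ge1\ \text{ a.e. in }U,\qquad|\nabla\phi|\le C_k|U|^{1/k}.
\]
One may take $\phi$ even in $x_1$.
\end{lemma}

\begin{proof}
Transport $U$ onto a centred ball of volume $2|U|$. The Brenier--McCann theorem \cite[Chapters 2 and 4]{Vi} gives a convex $\psi$ on $\R^k$ with $|\nabla\psi|\le C_k|U|^{1/k}$ whose pointwise Hessian has determinant $2$ a.e. in $U$. Let $\Gamma$ be the convex envelope of $|x|^2/2-\psi$, and let $\phi:=|x|^2/2-\Gamma$. Then
\[
\phi(x)=\max\Big\{\sum t_i\big(\psi(x+z_i)-\tfrac12|z_i|^2\big):\ t_i\ge0,\ \sum t_i=1,\ \sum t_iz_i=0\Big\}.
\]
So $\phi\ge\psi$, and $\phi$ is convex with the same Lipschitz bound as $\psi$. As $\Gamma$ is convex, $\nabla^2\phi\le I$.

Take a point where both functions are twice differentiable and $\det\nabla^2\psi=2$. There $\phi>\psi$, since equality would give $\nabla^2\psi\le I$. Hence $\Gamma$ is affine on a segment through the point, and $\nabla^2\phi$ has the eigenvalue $1$. For the last assertion, add to $U$ its reflection and take the even part of $\phi$.
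\end{proof}

\section{Energy Estimates and Slow Motion}

Fix a local minimizer $E_0$. A sequence of triples $(\e,u,E)$ is \emph{admissible} if $u\in C^2(\overline\Omega)$ has mass $m$ and $\partial_\nu u=0$, the sets $E$ are regular, and
\[
\e\to0,\qquad u\to u_{E_0}\text{ in }L^1,\qquad G_\e[u]\to\sigma P_0,\qquad D\to0,\qquad E\to E_0 .
\]
We omit the index. The symbols $C$, $O$, $o$ refer to the sequence, and $o_1(\cdot)$ denotes a function on $\Sigma$ whose $L^1$ norm is $o(\cdot)$. Uniform statements will follow by contradiction.

\subsection{The Relative Energy}

Extend $\Sigma$ smoothly across $\partial\Omega$. Let $d$ be the signed distance to it, negative in $E$, on a tube $\{|d|<d_0\}$ of fixed width, and set $d=\pm d_0$ outside the tube. In the tube let $\n:=\nabla d$ and $\nabla^\top u:=\nabla u-(\partial_\n u)\n$.

The function $\n\cdot\nu$ on $\partial\Omega$ vanishes where $d=0$. So there is a smooth field $\Xi$ on the tube, tangent to $\partial\Omega$, with $\Xi\cdot\n=1$ and with $\Xi=\n$ on $\Sigma$. Its flow gives coordinates $(y,z)\in\Sigma\times(-d_0,d_0)$ with $z=d$ and Jacobian $1+O(z)$. We write
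\[
[\varphi](y):=\int_{-d_0}^{d_0}\varphi(y,z)\,dz .
\]
Let $\xi:=\beta(d)\,\Xi/|\Xi|$, where $\beta\in C_c^\infty(-d_0,d_0)$ equals $1-z^2$ near $0$ and takes values in $[0,1)$ for $z\ne0$. These objects can be chosen bounded in $C^5$ along the sequence. We have
\[
cd^2\le1-|\xi|\le Cd^2,\qquad\xi=\n+O(d),\qquad\xi\cdot\n=1+O(d^2),\qquad\dv\xi=H\ \text{ on }\Sigma .
\]

The multiplier $\lambda$ is bounded. Indeed, fix $X\in C_c^\infty(\Omega;\R^n)$ with $\int u_{E_0}\dv X\ne0$. Integration by parts gives $|\int\mu X\cdot\nabla u|\le CG_\e[u]$, while $|\int(\mu-\lambda)X\cdot\nabla u|\le C\sqrt D$. So $\lambda\int u\dv X$ is bounded.

We use the profile with $\tau:=\e\lambda$, and write $w,w'$ for $w_\tau(u),w_\tau'(u)$. Set
\begin{gather*}
\kappa:=c_\tau/\e=O(1),\qquad v:=\Phi_\tau(u)/\sigma_\tau,\qquad\bar v:=\chi_{\Omega\setminus E},\qquad\rho:=\e|\nabla u|,\qquad Z:=\e\nabla u-w\xi,\\
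e:=\frac{\rho^2+w^2}{2\e},\qquad\dd:=\frac{\rho^2-w^2}{2\e},\qquad r:=e-w\,\xi\cdot\nabla u=\frac{|Z|^2+(1-|\xi|^2)w^2}{2\e},\\
\E:=\int r,\qquad\gamma:=\sup_\Sigma|H-\kappa|,\qquad\Q:=\E+D+\gamma^2+\e^2,\qquad h:=[\bar v-v].
\end{gather*}
Here $\dd$ is the discrepancy, $\E$ is the relative energy, and $h$ is the mean height of the layer over $\Sigma$. Let $\tl:=\e|\nabla^\top u|^2$ in the tube and $\tl:=0$ outside. Then $d^2e\le Cr\le Ce$ in $\Omega$, and in the tube
\begin{equation}\label{coer}
\tl+\e|\nabla_yu|^2+\frac{|\e\nabla u-w\n|^2+|\e\partial_zu-w|^2}\e\le Cr,\qquad\partial_zv\ge ce-Cr .
\end{equation}
In particular $[e]\le C+C[r]$.

Define $f$ by
\begin{equation}\label{eqf}
-\e\Delta u+\frac{ww'}\e+\kappa w=f .
\end{equation}
For a Lipschitz field $X$ tangent to $\partial\Omega$, multiplication by $X\cdot\nabla u$ gives
\begin{equation}\label{FV}
\int e\dv X-\e\nabla u\cdot\nabla X\nabla u-\kappa\,wX\cdot\nabla u=-\int fX\cdot\nabla u .
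\end{equation}
Finally, let $\mathcal O:=\{u\notin(a_\tau,b_\tau)\}$, $\mathcal C:=\{|u|\le s_*\}$, $p_1:=\int(1-v)-|E_0|$, and
\[
\Lambda(\tau):=\tau m+|E_0|\,W_\tau(a_\tau)+|\Omega\setminus E_0|\,W_\tau(b_\tau).
\]
Then $\Lambda(0)=0$ and $\Lambda'(\tau)=m-|E_0|a_\tau-|\Omega\setminus E_0|b_\tau=O(\tau)$.

\begin{lemma}\label{basic}
Along an admissible sequence, $\Q\to0$, $\int e\to\sigma P_0$,
\begin{gather}
\int f^2\le C\e D,\qquad\int_{\mathcal O}e\le C\e^2D,\qquad\|u-(2v-1)\|_{L^1}\le C\e,\label{out}\\
G_\e[u]=\E+\sigma_\tau\Big(P(E;\Omega)+\int(\bar v-v)\dv\xi-\kappa p_1\Big)+\frac{\Lambda(\tau)}\e+O(\e^2D).\label{enid}
\end{gather}
\end{lemma}

\begin{proof}
We have $-\e\Delta u+W_\tau'(u)/\e=\mu-\lambda$. On $[b_\tau,\infty)$, $W_\tau'$ is comparable to the nondecreasing function $F(s):=\inf_{s'\ge s}W_\tau'(s')$, and $F(s)\ge c(s-b_\tau)$. Extend $F$ by zero. Test the equation with $F(u)$ and then with $(u-b_\tau)_+$, and do the same below $a_\tau$. This gives
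\[
\int_{\mathcal O}W_\tau'(u)^2\le C\e^3D,\qquad\e\int_{\mathcal O}|\nabla u|^2\le C\e^2D .
\]
Since $f=\mu-\lambda-\chi_{\mathcal O}W_\tau'(u)/\e$, the first two bounds in \eqref{out} follow.

Let $k$ be smooth with $k(s)=-\operatorname{sign}s$ for $|s|\ge s_*$. Testing \eqref{eqf} with $k(u)$ and using \eqref{wprop} and $|\mathcal C|\le C\e$, we get $\int w\le C\e$. Now $|u-a_\tau-(b_\tau-a_\tau)v|$ is at most $Cw$ off $\mathcal O$, and at most $C|W_\tau'(u)|$ on $\mathcal O$. This gives the third bound, and hence $p_1=O(\e)$.

By \eqref{wave}, $W_\tau(u)=\frac12w^2+(1-v)W_\tau(a_\tau)+vW_\tau(b_\tau)$, up to an error $O(W_\tau'(u)^2)$ on $\mathcal O$. Therefore
\[
G_\e[u]=\int e+\frac{\Lambda(\tau)}\e-\kappa\sigma_\tau p_1+O(\e^2D).
\]
As $\int e=\E+\sigma_\tau\int\xi\cdot\nabla v$, we obtain \eqref{enid}. It follows that $\int e\to\sigma P_0$ and $\E\to0$.

Since $\n\cdot\nabla\xi\,\n=O(d)$, we have
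\begin{equation}\label{xi}
\e\nabla u\cdot\nabla\xi\,\nabla u=O(\sqrt{er}).
\end{equation}
So \eqref{FV} with $X=\xi$ gives $(\kappa_0-\kappa)\int e\to0$, and $\gamma\to0$.
\end{proof}

\subsection{The Discrepancy and the Height}

\begin{lemma}\label{modica}
Along an admissible sequence, $\int\dd_+\le C(D+\e^2+\e\E)$. Moreover $\int_{\{|d|>\eta\}}\dd_+=o(\Q)$ for each $\eta>0$.
\end{lemma}

\begin{proof}
Let $U:=\{\rho>w\}$ and $\zeta:=(\rho-w)_+$. On $U$ put
\[
\nu_u:=\frac{\nabla u}{|\nabla u|},\qquad H_u:=\dv\nu_u,\qquad S:=\nabla\rho-\frac{ww'}\e\nu_u,\qquad Y:=\nabla_{\nu_u}\nu_u-(H_u-\kappa)\nu_u .
\]
Using \eqref{eqf} and $\e\Delta u=\nu_u\cdot\nabla\rho+\rho H_u$, we find
\begin{equation}\label{SY}
\nabla\dd=\frac\rho\e S,\qquad\nabla\zeta=S-\frac{w'\zeta}\e\nu_u,\qquad S=\rho Y-(f+\kappa\zeta)\nu_u .
\end{equation}
For a small fixed $\vartheta>0$ let $\omega:=\min\{1,\e\exp(\vartheta d_\Omega/\e)\}$, so that $\e|\nabla\omega|\le\vartheta\omega$. Set
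\[
\mathcal J:=\frac1\e\int_U\omega|S|^2,\qquad\mathcal Z:=\frac1{\e^3}\int\omega\zeta^2,\qquad\mathcal M:=\int\frac e\omega .
\]

\noindent\textbf{Step 1.} We have
\[
\dv Y=\tr\big((\nabla\nu_u)^2\big)-H_u(H_u-\kappa)\ge-\tfrac32|Y|^2-\tfrac12\kappa^2,
\]
because the trace is the squared norm of the second fundamental form of a level set. On $\partial\Omega$, $Y\cdot\nu=-A_\Omega(\nu_u,\nu_u)$ is bounded. For $u\in C^2$ these identities hold in the weak sense, by approximation of $\nu_u$ in $C^1$.

Test with $\omega(\dd-t)_+$ and let $t\downarrow0$; the integrands are bounded since $\rho|\nabla\nu_u|\le\e|\nabla^2u|$. Using \eqref{SY} and $\dd_+\le\min\{\rho^2/(2\e),\rho\zeta/\e\}$, we get
\[
\frac1{4\e}\int_U\omega\rho^2|Y|^2\le\frac1\e\int_U\omega\rho|Y|\Big(|f|+|\kappa|\zeta+\frac{\vartheta\zeta}\e\Big)+C\int\omega\dd_++C\int_{\partial\Omega}\omega\dd_+ .
\]
Hence, with $C$ independent of $\vartheta$,
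\begin{equation}\label{Jb}
\mathcal J\le C\Big(D+(\vartheta^2+\e^2)\mathcal Z+\int\dd_++\int_{\partial\Omega}\omega\dd_+\Big).
\end{equation}

\noindent\textbf{Step 2.} Let $k$ be bounded, smooth and nondecreasing, with $k(s)=s-s_0$ on $[-2,2]$. The field $\omega k(u)\zeta^2\nu_u$ is Lipschitz and tangent to $\partial\Omega$. Integrating its divergence gives
\[
\frac1\e\int_U\omega\zeta^2(k'\rho-2kw')=-\int_Uk\big(2\omega\zeta S\cdot\nu_u+\omega\zeta^2H_u+\zeta^2\nu_u\cdot\nabla\omega\big).
\]
By \eqref{SY}, $\rho H_u=\kappa w-f-S\cdot\nu_u$, so $\zeta^2|H_u|\le\zeta(|S|+|f|)+C\zeta^2$. The factor $k'\rho-2kw'$ is at least $c$ on $U\setminus\mathcal O$, by \eqref{wprop}. It is nonnegative on $\mathcal O$, which contributes at most $CD$ to $\mathcal Z$, by \eqref{out}. Thus
\[
\mathcal Z\le C\sqrt{\mathcal Z(\mathcal J+D)}+C(\vartheta+\e)\mathcal Z+CD .
\]
Fixing $\vartheta$ small and using \eqref{Jb}, we obtain
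\begin{equation}\label{JZ}
\mathcal J+\mathcal Z\le C\Big(D+\int\dd_++\int_{\partial\Omega}\omega\dd_+\Big).
\end{equation}

\noindent\textbf{Step 3.} The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\int\dd_+\le\frac1\e\int\rho\zeta\le C\e\sqrt{\mathcal M\mathcal Z}.
\end{equation}
On $\Omega_\e:=\{0<d_\Omega<\e\}$ the weight $\omega$ is comparable to $\e$, so $\int_{\Omega_\e}\omega e\le C\e^2\mathcal M$. The trace inequality on $\Omega_\e$ then gives
\[
\int_{\partial\Omega}\omega\dd_+\le C\int_{\Omega_\e\cap U}\omega\frac\rho\e\Big(|S|+\frac\zeta\e\Big)\le C\e\sqrt{\mathcal M(\mathcal J+\mathcal Z)} .
\]
By \eqref{JZ} and \eqref{CS}, both $\mathcal Z$ and $\int\dd_+$ are at most $C(D+\e^2\mathcal M)$.

In the tube, $d_\Omega\ge c\min\{1,\operatorname{dist}(y,\partial\Sigma)\}$ and $[e]\le C+C[r]$. Outside it, $e\le Cr$. Since $1/\omega\le1+\e^{-1}\exp(-\vartheta d_\Omega/\e)$, we get $\mathcal M\le C(1+\E/\e)$. This proves the first claim. On $\{|d|>\eta\}$, \eqref{CS} holds with $\mathcal M$ replaced by $C_\eta\E/\e$, which gives the bound $C_\eta\sqrt\e\,\Q$.
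\end{proof}

\begin{lemma}\label{height}
Let $\V:=[\,|d|\,|\bar v-v|\,]$. Along an admissible sequence:
\begin{itemize}
\item[(a)] $\int|d|\,|\bar v-v|+\|\V\|_{W^{1,1}(\Sigma)}\le C\Q$. Consequently $\int(\bar v-v)\psi=\int_\Sigma h\psi+O(\Q)$ for $\psi$ bounded in $C^{0,1}(\overline\Omega)$.
\item[(b)] The functions $h/\sqrt\Q$, pulled back to $\Sigma_0$, are precompact in $L^2$.
\item[(c)] $\V\le C(h^2+\e^2)+o_1(\Q)$ and $[d^2e]\le C\V+C[d^2r]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U\subset\Omega\setminus E_0$ be a fixed Lipschitz domain at positive distance from $\Sigma_0$. Then $\int_U|\nabla v|\le C\E$ and $\int_Uv(1-v)\le C\e\E$. Since $v\to1$ in $L^1(U)$, the coarea formula and the relative isoperimetric inequality give $|U\cap\{v<\frac12\}|\le C\E^{n/(n-1)}$. The same argument applies inside $E_0$. Hence
\begin{equation}\label{farv}
\int_{\{|d|>\eta\}}|\bar v-v|=o(\Q)\quad\text{for every }\eta>0 .
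\end{equation}

Let $\chi\in C_c^\infty(-d_0,d_0)$ be a cutoff equal to $1$ near $0$. Then
\[
[\chi z^2\partial_zv]=[(\chi z^2)'(\bar v-v)],\qquad z(\bar v-v)\ge0 .
\]
With \eqref{farv} this gives $\V\le C[r]+o_1(\Q)$. With \eqref{coer} it gives the second bound in (c). Also $|\nabla\V|\le[\,|z||\nabla_yv|\,]\le C[r]$, so (a) holds.

Since $|\bar v-v|\le1$, we have $h^2\le4\V$. By (a) and the Sobolev inequality, $h/\sqrt\Q$ is bounded in some $L^q$ with $q>2$. Moreover $\int_\Sigma|\nabla h|\le C\int\sqrt{er}\le C\sqrt\Q$. This proves (b).

Call $y$ \emph{good} if $[r](y)\le r_*$, a small constant, and $v(y,z_*)=\frac12$ for some $z_*$. At all other points $[r]+\V\ge c$, so they form a set of measure $O(\Q)$. By \eqref{farv}, the integral of $\V$ over this set is at most $C\eta^2\Q+o(\Q)$ for every $\eta$. It is therefore $o(\Q)$.

Let $y$ be good. By \eqref{coer}, $\partial_zv\ge cv(1-v)/\e-Cr$. Hence $v\ge\frac14$ for $z>z_*$ and $v\le\frac34$ for $z<z_*$. Gronwall's inequality now gives
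\begin{equation}\label{decay}
|v-\chi_{\{z>z_*\}}|\le\exp(-c|z-z_*|/\e)+\mathcal R,\qquad\text{where }\mathcal R\ge0,\ [\mathcal R]\le C\e[r].
\end{equation}
So $|h-z_*|\le C\e$ and $\V\le C(h^2+\e^2+\e[r])$. This completes (c).
\end{proof}

\subsection{A Caccioppoli Inequality}

\begin{proposition}\label{cacc}
Along an admissible sequence,
\[
\int|d|\,r=o(\Q),\qquad\Q\le C\big(\|h\|_{L^2(\Sigma)}^2+D+\gamma^2+\e^2\big).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: the exceptional set.} Let $f_1:=f+(\dv\xi-\kappa)w$. Since $|\dv\xi-\kappa|\le\gamma+C|d|$, we have $\int f_1^2\le C\e\Q$. By \eqref{eqf},
\begin{equation}\label{divZ}
\dv Z=\frac{w'}\e\big((1-|\xi|^2)w-Z\cdot\xi\big)-f_1,\qquad\curl Z=-\frac{w'}\e Z\wedge\xi-w\curl\xi .
\end{equation}
As $Z\cdot\nu=0$, Gaffney's inequality $\|\nabla Z\|_{L^2}\le C(\|\dv Z\|_{L^2}+\|\curl Z\|_{L^2}+\|Z\|_{L^2})$ applies. So the function $\Theta:=|Z|+|d|w$, whose square is comparable to $\e r$, satisfies
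\[
\int\Theta^2+\e^2|\nabla\Theta|^2\le C\e\Q .
\]
Extend $\Theta$ by reflection and cover $\overline\Omega$ by balls $B_j$ of radius $\e$ with bounded overlap. Let $m_j:=\e^{-n}\int_{B_j}\Theta^2+\e^2|\nabla\Theta|^2$, and let $\B$ be the part of $\Omega$ covered by the balls with $m_j>\sqrt\Q$. There are at most $C\sqrt\Q\,\e^{1-n}$ such balls. Hence \emph{the images of $\B$ under uniformly Lipschitz maps into $\R^{n-1}$ have measure $o(1)$}.

On the other balls, the Sobolev inequality gives $\e^{-n}\int_{B_j}\Theta^{2+2/n}\le C\Q^{1/(2n)}m_j$. Summing, we get
\begin{equation}\label{good}
\int_{\{\Theta\ge\eta\}\setminus\B}r=o(\Q)\quad\text{for every }\eta>0 .
\end{equation}

\noindent\textbf{Step 2: the tails of the layer.} Let $k(s)=-\operatorname{sign}s$ for $|s|\ge s_*$, as in Lemma \ref{basic}, and let $0\le\chi\in C^1(\overline\Omega)$. Test the first equation in \eqref{divZ} with $\chi k(u)w$. Since $Z\cdot\nabla u=r+\dd$, the result is
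\[
\int\chi\big(2kw'r+k'w(r+\dd)\big)=\int kw\,(\chi f_1-Z\cdot\nabla\chi).
\]
By \eqref{wprop} and \eqref{out}, it follows that
\begin{equation}\label{tail}
\int\chi r\le C\int_{\mathcal C}\chi\,(r+|\dd|)+C_\chi\,\e\Big(\Q\int_{\operatorname{supp}\chi}e\Big)^{1/2}+o(\Q),
\end{equation}
where the first constant does not depend on $\chi$.

\medskip
\noindent\textbf{Step 3: the energy away from $\Sigma$.} Fix $x_0\in\overline\Omega\setminus\Sigma_0$. Near $x_0$ we have $e\le Cr$, and $\Theta\ge c$ on $\mathcal C$. For $\chi$ supported there, \eqref{tail} and \eqref{good} give
\begin{equation}\label{far1}
\int\chi e\le C_0\int_\B\chi e+o(\Q),
\end{equation}
with $C_0$ independent of $\chi$.

After a rotation, choose a chart $\Psi$ with $\nabla\Psi(x_0)=I$ that maps $\partial\Omega$ into $\{x_1=0\}$ if $x_0\in\partial\Omega$. Take $\chi$ equal to $1$ near $x_0$, with support so small that $|\nabla\Psi-I|\le\eta$ on it. For $i=1,\dots,n$, apply Lemma \ref{ACP} to the projection of $\Psi(\B)$ along the $i$--th axis. This gives functions $\phi_i$, independent of $x_i$ and even in $x_1$. Let
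\[
\phi:=\sum_i\phi_i,\qquad M:=\nabla^2\phi\circ\Psi,\qquad X:=\chi\,(\nabla\Psi)^{-1}\,\nabla\phi\circ\Psi .
\]
Then $X$ is tangent to $\partial\Omega$, $X=o(1)$, and $\nabla X=\chi(M+O(\eta))+o(1)$, uniformly.

For a unit vector $a$ we have $a\cdot\nabla^2\phi_i\,a\le(1-a_i^2)\Delta\phi_i$. Hence $\tr M-a\cdot Ma\ge\sum_ia_i^2\Delta\phi_i\circ\Psi\ge\chi_\B$. Since $e=\rho^2/\e-\dd$, this gives
\[
e\tr M-\e\nabla u\cdot M\nabla u\ge\chi_\B\,e-C\dd_+ .
\]
The terms of \eqref{FV} containing $\kappa$ and $f$ are at most $o(1)(\E+\sqrt{D\E})$. So \eqref{FV} and Lemma \ref{modica} yield
\[
\int_\B\chi e\le C\eta\int\chi e+o(\Q).
\]
For small $\eta$, this and \eqref{far1} give $\int\chi e=o(\Q)$. By compactness, the energy outside any neighborhood of $\Sigma_0$ is $o(\Q)$. This is the first assertion.

\medskip
\noindent\textbf{Step 4: a normal variation.} If the second assertion fails, then $\|h\|_{L^2}^2+D+\gamma^2+\e^2=o(\Q)$ along a subsequence. We show that also $\E=o(\Q)$, which contradicts the definition of $\Q$.

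By Lemma \ref{height}(c) and Step 3, $\int d^2e=o(\Q)$. Take $X=d\,\xi$ in \eqref{FV}. Using \eqref{xi}, we have
\[
\dv X=1+\kappa d+O(d^2+\gamma|d|),\qquad\e\nabla u\cdot\nabla X\nabla u=\frac{\rho^2}\e-\tl+O(|d|\sqrt{er}),
\]
and $wX\cdot\nabla u=d(e-r)$. The integrand on the left of \eqref{FV} is therefore $\tl-\dd+O(|d|\sqrt{er}+\gamma|d|e)$. With Lemma \ref{modica} we obtain
\begin{equation}\label{tilt}
\int\tl+|\dd|\le2\int\dd_++C\Big(\Q\int d^2e\Big)^{1/2}=o(\Q).
\end{equation}

For small $\eta$, the set $\mathcal C\cap\{\Theta<\eta\}$ lies in the tube and $\partial_\n u\ge0$ on it. There $|\e\partial_\n u-w|^2\le|\e^2(\partial_\n u)^2-w^2|$, so $r\le C(\tl+|\dd|+d^2e)$. Now \eqref{tail} with $\chi=1$, \eqref{good} and \eqref{tilt} give
\begin{equation}\label{EB}
\E\le C\int_\B r+o(\Q).
\end{equation}

\noindent\textbf{Step 5: a tangential variation.} Cover $\Sigma$ by finitely many charts that map $\partial\Sigma$ into $\{y_1=0\}$, with a partition of unity $\chi_j$. In each chart let $\phi_j$ be given by Lemma \ref{ACP} for the $y$--projection of the part of $\B$ in the tube. Let $\chi(z)$ be a cutoff equal to $1$ near $0$, and put
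\[
X:=\chi(z)\sum_j\chi_j(y)\sum_{i<n}\partial_i\phi_j(y)\,\partial_{y_i}.
\]
This field is tangent to $\partial\Omega$ and satisfies
\[
X\cdot\n=0,\qquad X=o(1),\qquad\nabla X=O(1),\qquad\dv X\ge\chi\,\chi_\B-o(1).
\]
Two integrations by parts give
\[
\int(\xi\cdot\nabla v)\dv X=\int(X\cdot\nabla v)\dv\xi+(\nabla_\xi X-\nabla_X\xi)\cdot\nabla v .
\]
Subtracting $\sigma_\tau$ times this identity from \eqref{FV}, we get
\begin{equation}\label{star}
\int r\dv X=\int(\nabla_ZX+w\nabla_X\xi)\cdot\nabla u-\int f_1X\cdot\nabla u .
\end{equation}
The last integral is $o(\Q)$, because $|X\cdot\nabla u|\le o(1)|\nabla^\top u|$. Since $X\cdot\n=0$ and $\nabla\n$ is symmetric, $\nabla_ZX\cdot\n=-Z\cdot\nabla_X\n$. Hence the first integrand on the right equals
\[
\big(\nabla_ZX+w\nabla_X\xi-\e\,\partial_\n u\,\nabla_X\n\big)\cdot\nabla^\top u+w\,\partial_\n u\;X\cdot\nabla(\xi\cdot\n).
\]
As $X$ is tangent to the level sets of $d$, we have $\nabla_X(\xi-\n)=O(d)$ and $X\cdot\nabla(\xi\cdot\n)=O(d^2)$. By \eqref{coer} the displayed expression is $O(\sqrt{r\,\tl}+d^2e)$, and its integral is $o(\Q)$ by Step 4. Thus $\int_\B\chi r=o(\Q)$. Together with Step 3 and \eqref{EB}, this gives $\E=o(\Q)$.
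\end{proof}

\subsection{The \L ojasiewicz Inequality}

The height satisfies the linearized curvature equation, with an error that is quadratic.

\begin{lemma}\label{jacobi}
Along an admissible sequence, let $\phi$ be bounded in $C^3(\Sigma)$ with $R\phi=0$. Then
\[
\int_\Sigma(H-\kappa)\phi+h\,L\phi=O(\sqrt D+\Q).
\]
\end{lemma}

\begin{proof}
Take $X=\phi(y)\xi$ in \eqref{FV}, and let $M=\nabla X$. Expand $\e\nabla u$ around $w\n$, using \eqref{coer} and $w^2/\e=e-\dd$. This gives
\[
e\tr M-\e\nabla u\cdot M\nabla u=wV\cdot\nabla u+O(r+|\dd|),
\]
where
\[
V:=(\tr M+\n\cdot M\n)\n-(M+M^T)\n=\n\dv X-(\nabla_\n X-\nabla_X\n)-\nabla^\top(X\cdot\n).
\]
The first inequality in \eqref{tilt} holds along every admissible sequence, so $\int|\dd|\le C\Q$. With $V':=V-\kappa X$ we obtain
\begin{equation}\label{lin}
\int_\Sigma V'\cdot\n+\int(\bar v-v)\dv V'-\int_{\partial\Omega}(\bar v-v)V'\cdot\nu=\int V'\cdot\nabla v=O(\sqrt D+\Q).
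\end{equation}
We have $\dv(\nabla_\n X-\nabla_X\n)=\partial_\n\dv X-X\cdot\nabla\Delta d$, and $\partial_\n\Delta d=-|A|^2$ on $\Sigma$. Therefore, on $\Sigma$,
\[
V'\cdot\n=(H-\kappa)\phi,\qquad\dv V'=L\phi+(H-\kappa)\dv X .
\]
On $\partial\Sigma$ we have $\nabla_X\n=0$ and $\nabla_\n X\cdot\nu=-A_\Omega(\n,\n)\phi$, so $V'\cdot\nu=-R\phi=0$. Thus $V'\cdot\nu=O(d)$ on $\partial\Omega$, and the boundary integral in \eqref{lin} is at most $C\int_{\partial\Sigma}\V\le C\Q$. The lemma follows from Lemma \ref{height}(a) and $\gamma\|h\|_{L^1}\le C\Q$.
\end{proof}

Fix adapted polynomials and put $\pi_j(u):=\frac12\int(u_{E_0}-u)\psi_j$. Note that $\pi_1(u)=0$ when $u$ has mass $m$. The next result does not use analyticity.

\begin{proposition}\label{reduce}
There are $C,\delta_0>0$ and numbers $\ee=\sigma P_0+O(\e)$ such that for $\e<\delta_0$ and $u\in\N(\delta_0)$ there is $p\in\R^N$ with
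\begin{gather*}
|p-\pi(u)|\le C\e,\qquad|\nabla'g(p)|\le C(\sqrt D+\e^2),\\
\big|G_\e[u]-\ee-\sigma g(p)\big|\le C\big(D+\e^2+\e|g(p)|+\e|\partial_1g(p)|\big).
\end{gather*}
\end{proposition}

\begin{proof}
Let $\bar\tau=O(\e)$ solve $c_{\bar\tau}=\e\kappa_0$, and put $\ee:=\sigma_{\bar\tau}P_0+\Lambda(\bar\tau)/\e$.

If the statement is false, there is a sequence of counterexamples with $C\to\infty$ and $\delta_0\to0$. By $\Gamma$--convergence, $G_\e[u]\to\sigma P_0$. Also $D\to0$, since otherwise $p=\pi(u)$ would do. It suffices to prove the estimates along this sequence. Let
\[
p_j:=\int(1-v)\psi_j-\int_{E_0}\psi_j,\qquad E:=E_p .
\]
By \eqref{out}, $|p-\pi(u)|\le C\e$, so the sequence $(\e,u,E)$ is admissible. By construction $\int(\bar v-v)\psi_j=0$, and hence $\int_\Sigma h\psi_j=O(\Q)$. By \eqref{Hg}, $H-\kappa$ lies in the span of the $\psi_j$.

We apply Lemma \ref{jacobi} twice, using the invertibility of \eqref{border}. First choose $\phi$ with $L\phi\in\operatorname{span}\{\psi_j\}$ and $\int_\Sigma\phi\psi_j=\delta_{ij}$. This bounds the $i$--th coefficient of $H-\kappa$, and gives
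\begin{equation}\label{grad}
\gamma+|\nabla'g(p)|+|\partial_1g(p)+\kappa_0-\kappa|\le C(\sqrt D+\Q).
\end{equation}
Next, for a fixed polynomial $\psi$, choose $\phi$ with $L\phi-\psi\in\operatorname{span}\{\psi_j\}$ and $\int_\Sigma\phi\psi_j=0$ for all $j$. This gives $\int_\Sigma h\psi=O(\sqrt D+\Q)$.

Suppose that $D+\e^2=o(\Q)$ along a subsequence. Then $\gamma^2=o(\Q)$, and $h/\sqrt\Q\to0$ in $L^2$ by Lemma \ref{height}(b). This contradicts Proposition \ref{cacc}. Therefore
\[
\Q\le C(D+\e^2),
\]
and \eqref{grad} gives the bound on $\nabla'g$.

On $\Sigma$, $\dv\xi$ agrees with a combination of the $\psi_j$, so $\int(\bar v-v)\dv\xi=O(\Q)$. Thus \eqref{enid} becomes
\[
G_\e[u]=\sigma_\tau P_0+\frac{\Lambda(\tau)}\e+\sigma_\tau g(p)+\sigma_\tau(\kappa_0-\kappa)p_1+O(\Q).
\]
Here $p_1=O(\e)$ and $|\tau-\bar\tau|\le C\e|\kappa-\kappa_0|$. Since $\Lambda'=O(\e)$ between $\tau$ and $\bar\tau$, we get
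\[
G_\e[u]-\ee=\sigma_\tau g(p)+O(\e|\kappa-\kappa_0|+\Q).
\]
Finally, use \eqref{grad} to bound $\kappa-\kappa_0$, and $\sigma_\tau=\sigma+O(\e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loj}]
By Lemma \ref{generic}, $E_0$ has exponent $\varsigma$. Apply Proposition \ref{reduce} with the corresponding polynomials. Since $|p_1|\le C\e$, \eqref{d1g} and Young's inequality give, for small $\e$,
\[
\big|G_\e[u]-\ee-\sigma g(p)\big|\le\tfrac\sigma2|g(p)|+C(D+\e^{1+\varsigma}).
\]
By \eqref{expo} it follows, still without analyticity, that
\begin{equation}\label{lower}
G_\e[u]-\ee\ge-C_1(D+\e^{1+\varsigma}).
\end{equation}
In the analytic case, Lemma \ref{finite} gives $|g(p)|\le C(D^{1/(2\theta)}+\e^{1+\varsigma})$. This proves the theorem when $D\le1$. When $D>1$ it is trivial.
\end{proof}

\subsection{Slow Motion}

Decrease $\delta_0$ so that $E_0$ is minimizing among sets of its volume with $|F\Delta E_0|\le\delta_0$. For the solutions starting from a recovery family, or from a sequence with the same properties, put $Y(\hat t):=G_\e[u_\e(\hat t)]-\ee$. By $\Gamma$--convergence, compactness and the monotonicity of $Y$, we have $|Y|=o(1)$ uniformly while $u_\e\in\N(\delta_0)$. Let $\hat t_*\le\infty$ be the first time at which $\|u_\e-u_{E_0}\|_{L^1}=\delta_0/2$.

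\begin{lemma}\label{floor}
Let $\partial\Omega$ be smooth and let $E_0$ have exponent $\varsigma$. For small $\e$ we have $Y\ge-2C_1\e^{1+\varsigma}$ on $[0,\hat t_*)$.
\end{lemma}

\begin{proof}
Suppose that this fails at some time. From then on, \eqref{lower} gives $|Y|'=D\ge c|Y|$ as long as $u_\e\in\N(\delta_0)$. Hence $\sqrt D\le C(\sqrt{|Y|})'$. By \eqref{flow} the solution moves by $o(1)$, so it never leaves $\N(\delta_0)$. But then $|Y|$ grows exponentially for all time, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Theorem \ref{smooth}(i)]
In the setting of Theorem \ref{main}, Theorem \ref{loj} gives $\sqrt D\ge cY^\theta$ while $Y\ge C_2\e^{1+\varsigma}$, for a large constant $C_2$. During this initial period $\sqrt D=-Y'/\sqrt D\le-C(Y^{1-\theta})'$, so $\int\sqrt D\,d\hat t=o(1)$. On the rest of $[0,\hat t_*)$, Lemma \ref{floor} gives $\int D\,d\hat t\le C\e^{1+\varsigma}$. By \eqref{flow} and the Cauchy--Schwarz inequality, in the original time variable,
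\begin{equation}\label{final}
\|u_\e(t)-u_{E_0}\|_{L^1}\le o(1)+C\sqrt{\e^{3+\varsigma}\,t}\qquad\text{for }\e^2t\le\hat t_* .
\end{equation}
If $T_\e=o(\e^{-3-\varsigma})$, this shows that $\e^2T_\e<\hat t_*$ for small $\e$, and \eqref{slow} follows.

In the setting of Theorem \ref{smooth}(i), Lemma \ref{floor} with $\varsigma=0$ gives $\int_0^{\hat t_*}D\,d\hat t\le C\eta_\e$. So \eqref{final} holds with $\e^2\eta_\e$ in place of $\e^{3+\varsigma}$.
\end{proof}

\section{Optimality of the Time Scales}

\subsection{The Case of a Curved Tube}

Take a noncircular ellipse $\Gamma\subset\R^2\times\{0\}$, with arclength $s$, Frenet frame $\mathbf T,\mathbf N$ and curvature $k$. Choose two points $s_1^0<s_2^0$ at which $kk'>0$, and dilate by a large factor, so that in particular $k\le\frac12$. Let $B$ be the unit ball of $\R^{n-1}$, and let
\[
\Omega:=\big\{\Gamma(s)+y_1\mathbf N(s)+(0,0,y_2,\dots,y_{n-1}):\ y\in B\big\},\qquad E_0:=\{s_1^0<s<s_2^0\}.
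\]
This domain is analytic. Its metric is $J^2ds^2+|dy|^2$ with $J:=1-y_1k(s)$, and $P_0=2|B|$. Varying $s_2^0$ slightly gives an open interval of masses. By the next lemma, these sets are global minimizers and the isoperimetric function is constant near their volumes.

\begin{lemma}
There is $C_n$ such that $P(F;\Omega)\ge2|B|$ whenever $|F|\ge C_n$ and $|\Omega\setminus F|\ge C_n$.
\end{lemma}

\begin{proof}
Let $a(s)$ be the measure of the slice $F_s\subset B$, and let $\beta:=1-1/n$. The relative isoperimetric inequality gives $P(F_s;B)\ge ca^\beta(|B|-a)$. So the image under $s$ of the perimeter measure of $F$ dominates both $|Da|$ and $ca^\beta(|B|-a)\,ds$.

Passing to the complement if necessary, assume that $a_0:=\operatorname{ess\,inf}a\ge|B|-\operatorname{ess\,sup}a$. If $a_0=0$, the periodic function $a$ has total variation at least $2|B|$, and we are done. Otherwise combine the two bounds with weights $1-\alpha$ and $\alpha$. Here $\alpha:=(a_0/a)^\beta$, except on a null set carrying the singular part of $Da$, where $\alpha:=0$. The chain rule gives
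\[
P(F;\Omega)\ge2\int_{a_0}^{\operatorname{ess\,sup}a}\big(1-(a_0/t)^\beta\big)\,dt+ca_0^\beta\int(|B|-a)\,ds\ge2|B|+a_0^\beta\big(c|\Omega\setminus F|-C\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{drift}
There are $c,\delta>0$ such that $D_\e[u]\ge c\e^4$ for all $\e<\delta$ and $u\in\N(\delta)$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence with $u\to u_{E_0}$, $G_\e[u]\to\sigma P_0$ and $D=o(\e^4)$. Let $\chi_i(s)$, $i=1,2$, be cutoffs with small support, equal to $1$ near $s_i^0$. Choose $s_i\to s_i^0$ such that $E:=\{s_1<s<s_2\}$ satisfies $\int\chi_i(\bar v-v)=0$. The sequence $(\e,u,E)$ is admissible, with $H=0$. We take $\Xi$ parallel to $\mathbf T$, so that $y\in B$ is the coordinate used in Section 3. Write $k_i:=k(s_i)$ and $J_i:=1-y_1k_i$. The sign $\pm$ means $-$ for $i=1$ and $+$ for $i=2$.

\medskip
\noindent\textbf{Step 1.} On the disc $\{s=s_i\}$ we have $L=-\Delta_y$ and $A_\Omega(\n,\n)=-y_1k_i/J_i$. Thus $LJ_i=0$, and $R(J_i\varphi)=0$ exactly when $\partial_\nu\varphi=0$. Being positive, $J_i$ spans the kernel of $(L,R)$ on the disc.

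Lemma \ref{jacobi} with $\phi=J_i$ gives $\kappa=O(\Q)$. With $\phi=J_i\varphi$ it then shows that every limit point of $h/\sqrt\Q$ lies in the kernel. Such a limit has zero mean on each disc, so it vanishes. By Proposition \ref{cacc} and Lemma \ref{height},
\begin{equation}\label{small}
\Q=O(\e^2),\qquad\kappa=O(\e^2),\qquad\|h\|_{L^2}=o(\e),\qquad\V+[d^2e]\le C\e^2+o_1(\e^2).
\end{equation}

\noindent\textbf{Step 2.} Take $X:=\sum_i\chi_iJ_i\mathbf T$ in \eqref{FV}. Where $\chi_i=1$, we have $\nabla_{\mathbf T}X=kJ_iJ^{-1}\mathbf N$ and $\nabla_{\mathbf N}X=-k_i\mathbf T$, and the other derivatives vanish. Hence
\[
\dv X=0,\qquad\nabla u\cdot\nabla X\nabla u=\frac{k-k_i}J\,\partial_{\mathbf T}u\,\partial_{\mathbf N}u .
\]
Also $\e\,\partial_{\mathbf T}u\,\partial_{\mathbf N}u=\pm\sigma_\tau\partial_{y_1}v+O(r)$. The errors due to $O(r)$ and to $\chi_i'$ are bounded by $C\int|d|r=o(\e^2)$. The term with $f$ is $O(\sqrt D)=o(\e^2)$. The term with $\kappa$ is $o(\e^2)$, because $\int X\cdot\nabla v\to\int_{\Sigma_0}X\cdot\n=0$. Therefore
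\begin{equation}\label{force}
\sum_i\int_B\partial_{y_1}M_i\,dy\to0,\qquad M_i(y):=\pm\frac1{\e^2}\int\chi_i\,(k-k_i)(\bar v-v)\,ds .
\end{equation}

\noindent\textbf{Step 3.} Along a subsequence, for a.e. $y$ we have $h/\e\to0$, $[r]/\e\to0$ and $\V\to0$. Such a point is eventually good, so \eqref{decay} holds. By \eqref{coer}, the function $U(z):=u(y,z_*+\e z)$ solves $U'=w_\tau(U)+o(1)$, with the error measured in $L^2$. Together with \eqref{decay} and $h/\e\to0$, this shows that $v(y,\e z)\to v_\infty(z)$, where $v_\infty$ is the translate of $\Phi_0(q_0)/\sigma$ with $\int_\R(\chi_{\{z>0\}}-v_\infty)=0$.

On the line through $y$ we have $\pm(k-k_i)\,|ds|=(k'(s_i)J_i^{-2}z+O(z^2))\,|dz|$. Using \eqref{decay} again, we find that for a.e. $y$
\[
M_i(y)\to m_2\,k'(s_i^0)\,J(s_i^0,y)^{-2},\qquad m_2:=\int_\R z\,(\chi_{\{z>0\}}-v_\infty)\,dz>0 .
\]
Moreover $|M_i|\le C\e^{-2}\V$ and $|\nabla M_i|\le C(\e^{-2}[d^2e])^{1/2}(\e^{-2}[r])^{1/2}$. By \eqref{small} these functions are equi--integrable, so the convergence also holds weakly in $W^{1,1}(B)$. Passing to the limit in \eqref{force} gives
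\[
\sum_{i=1}^2k(s_i^0)\,k'(s_i^0)\int_BJ(s_i^0,y)^{-3}\,dy=0 .
\]
Both terms are positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tube}]
Condition \eqref{taylor} holds with $\varsigma=1$, so the lower bound on $T_\e^*$ follows from \eqref{final}. Before $T_\e^*$, the function $\tilde Y:=Y+(2C_1+1)\e^2$ satisfies $\e^2\le\tilde Y\le C\sqrt D$. This follows from Lemma \ref{floor}, Theorem \ref{loj} and Proposition \ref{drift}. Hence $(1/\tilde Y)'=D/\tilde Y^2\ge c$ in the slow time, while $0<1/\tilde Y\le\e^{-2}$. So $\e^2T_\e^*\le C\e^{-2}$.
\end{proof}

\subsection{The Case of a Smooth Wall}

We place a half--ball on a flat wall, next to a sequence of shallow grooves that accumulate at its edge. The grooves create sloping valleys in the reduced perimeter.

Choose $b_*\in C^\infty(\R)$ which vanishes on $(-\infty,1]$, is positive on $(1,\infty)$, is nondecreasing near $1$ and is constant on $[5,\infty)$. Let
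\[
\Gamma(t):=\int_\R b_*(t-s^2/2)\,ds=\sqrt2\int_{-\infty}^t\frac{b_*(t')}{\sqrt{t-t'}}\,dt' .
\]
By adding to $b_*$ narrow bumps of unit integral just to the left of $2$ and of $4$, we arrange that
\begin{equation}\label{hump}
\min\{\Gamma(2),\Gamma(4)\}\ge20\,\Gamma(3).
\end{equation}
For $k\ge1$ let $y_k:=10^{-k}$, $\alpha_k:=\alpha_0\exp(-1/y_k)$ and $\eta_k:=\alpha_k\sqrt{y_k}$, where $\alpha_0>0$ is small. Put
\[
b(t):=\sum_{k\ge1}\alpha_kb_*(t/y_k),\qquad\ell(x_1,x_2):=\exp(x_1)\,b(x_2).
\]
Let $\Omega\subset\R^3$ be a smooth bounded domain that agrees with $\{x_3>-\ell\}$ in $(-6,6)^3$. Let $E_0:=B_1(x^0)\cap\{x_3>0\}$, where $x^0:=(0,-1,0)$.

\begin{proof}[Proof of Theorem \ref{smooth}(ii)]
\textbf{Step 1: minimality.} We claim that $P(F;\Omega)\ge c_3|F|^{2/3}$ when $|F\Delta E_0|$ is small, where $c_3$ is the constant attained by half--balls on a flat wall. Then $E_0$ is a local minimizer, its localized isoperimetric function is smooth near $|E_0|$, and \eqref{taylor} holds with $\varsigma=1$.

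By \cite[Theorem 1.9]{MR}, a set that is $L^1$--close to a ball compactly contained in a smooth domain has relative perimeter at least that of a ball of the same volume. Applied in $B_2(x^0)$ after reflection, this gives
\[
P(F;B^+)\ge c_3|F\cap B^+|^{2/3},\qquad B^+:=B_2(x^0)\cap\{x_3>0\}.
\]
It thus suffices to show that $|F\setminus B^+|\le o(1)\,P(F;\Omega\setminus\overline{B^+})$ as $|F\Delta E_0|\to0$. Up to a null set, $\Omega\setminus B^+$ is the union of finitely many Lipschitz domains and the cusp
\[
U:=\{|x_1|<5,\ 0<x_2<5,\ -\ell<x_3<0\}.
\]
On the Lipschitz domains we use the relative isoperimetric inequality.

On $U$, let $\tilde b(t):=\int_0^tb$. Since $b(t')\le Cb(t)$ for $t'\le t$, we have $\tilde b(t)\le Ctb(t)$. The field $X:=(0,\ \tilde b/b,\ x_3\tilde b\,b'/b^2)$ has divergence $1$ and satisfies $|X|\le Cx_2$. It is tangent to $\partial U$ except at $x_2=5$. Cutting it off between $x_2=t$ and $x_2=2t$, we obtain
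\[
|F\cap U|\le Ct\,P(F;U)+C|F\cap U\cap\{x_2>t\}|\le\big(Ct+C_t|F\cap U|^{1/3}\big)P(F;U).
\]
As $t$ is arbitrary, the claim follows.

\medskip
\noindent\textbf{Step 2: the reduced perimeter.} The polynomials $1,x_1,x_2$ are adapted to $E_0$, as one sees by expanding in spherical harmonics. The translate of $E_0$ by $(x,y,0)$ has moments $p(x,y):=|E_0|(0,x,y)$. Let $\mathbb D$ be its base, and let $\hat g(x,y):=g(p(x,y))$.

Treat $\ell$ as a small parameter in $C^{20}$. The shear $x_3\mapsto x_3-\ell$ maps the flat wall to the perturbed one and preserves the three moments. So the construction in Lemma \ref{family} depends smoothly on $(p,\ell)$ to any order needed here, with a fixed neighborhood of uniqueness. For $\ell=0$ it produces half--balls, which are critical under the constraints. The derivative of $\hat g$ in $\ell$ is therefore the first variation of the hemisphere along $(0,0,-\ell)$:
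\begin{equation}\label{abel}
\hat g(x,y)=\int_{\partial\mathbb D}\ell-2\int_{\mathbb D}\ell+O(\|\ell\|_{C^{20}}^2)\qquad\text{in }C^1\text{ near }0 .
\end{equation}

Let $\ell_k$ be obtained from $\ell$ by dropping the terms of index less than $k$. For $y\le5y_k$ and large $k$, the set constructed for $\ell_k$ lies in $\{x_2<y_{k-1}\}$, where $\ell_k=\ell$. By uniqueness we may then replace $\ell$ by $\ell_k$ in \eqref{abel}. The quadratic error, the terms of index greater than $k$, and the integral over $\mathbb D$ are all $o(\eta_k)$. Parametrizing $\partial\mathbb D$ by the angle $\sqrt{y_k}\,s$, we find
\begin{equation}\label{valley}
\hat g(x,ty_k)=\eta_k\big(\exp(x)\Gamma(t)+o(1)\big),\qquad\partial_x\hat g(x,ty_k)=\eta_k\big(\exp(x)\Gamma(t)+o(1)\big)
\end{equation}
as $k\to\infty$, uniformly for small $|x|$ and $1\le t\le5$.

\medskip
\noindent\textbf{Step 3: the drift.} Let $M$ be a large constant, let $k\to\infty$, and let $\e\le\eta_k/M$. Take $u_{0,\e}:=q_0((d-z_\e)/\e)$, where $d$ is the truncated signed distance for $E_{p(0,3y_k)}$ and $z_\e=O(\e)$ fixes the mass. These data converge to $u_{E_0}$. By the coarea formula,
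\begin{equation}\label{start}
G_\e[u_{0,\e}]-\sigma P_0\le\sigma\hat g(0,3y_k)+C\e\le2\sigma\Gamma(3)\,\eta_k .
\end{equation}

Fix a small $\delta>0$, and suppose that $\|u_\e-u_{E_0}\|_{L^1}\le\delta$ for $\hat t\le\hat T$, where $\hat T>M$. Lemma \ref{floor} gives $\int_0^{\hat T}D\,d\hat t\le C\eta_k$, with $C$ independent of $M$. Define $(x,y)(\hat t)$ by $\pi(u_\e)=p(x,y)$. It is continuous, with $|x|\le1$ and $y(0)=3y_k+O(\e)$. By Proposition \ref{reduce},
\begin{equation}\label{red}
G_\e[u_\e]-\sigma P_0=\sigma\hat g(x,y)+O(D+\e),\qquad|\partial_x\hat g(x,y)|\le C(\sqrt D+\e).
\end{equation}

Suppose that $y$ reaches $2y_k$ or $4y_k$ at a time $\hat t_1\le\hat T-M$. On $[\hat t_1,\hat t_1+M]$ it changes by at most $C\sqrt{M\eta_k}=o(y_k)$, by \eqref{flow}. At some time in this interval $D\le C\eta_k/M$. At that time \eqref{hump}, \eqref{valley} and \eqref{red} give
\[
G_\e[u_\e]-\sigma P_0\ge\big(6\sigma\Gamma(3)-C/M\big)\eta_k .
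\]
For large $M$ this contradicts \eqref{start}.

So $2y_k<y<4y_k$ up to time $\hat T-M$. Since $\Gamma>0$ on $[2,4]$, \eqref{valley} and \eqref{red} give $D\ge c\eta_k^2$ on that interval, for large $M$. Hence $\hat T\le C/\eta_k$. In the original time variable, the solution leaves the $\delta$--neighborhood of $u_{E_0}$ before $C\e^{-2}\eta_k^{-1}$.

Taking $\e=\eta_k/M$, we obtain data that satisfy \eqref{rate} and leave before $C\e^{-3}$. For the remaining values of $\e$ we use the same profile around $E_0$. This proves the first assertion. If $\e^2T_\e\to\infty$, let $k=k(\e)\to\infty$ so slowly that $\e\le\eta_k/M$ and $C/\eta_k\le\e^2T_\e$. This proves the second.
\end{proof}

\end{document}
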